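\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\Dv}{\mathsf{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Large values of exponential sums over short geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an exponential sum with bounded coefficients over a geometric
progression of length $N\ge(\log p)^5$ in $\F_p$ can reach
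$N^{1-(\log p)^{-\eps}}$ for at most $p\exp(-(\log p)^{1-\eps})$ frequencies.
It follows that the $k$-th additive energy of such a progression, in
particular of a multiplicative subgroup, saves a factor $\exp(M^{1-o(1)})$
over $N^{2k}$, where $M=\min\{k\log N,\log p\}$ and $k\le N^{1/10}$. The
exponent of $M$ is best possible.
\end{abstract}

\section{Introduction}

Let $p$ be a large prime and $\F_p$ the field of residues modulo $p$. We fix
$g\in\F_p^*$ and an integer $N\ge2$ not exceeding the multiplicative order
of $g$, and put
$$
\Gamma=\{1,g,\ldots,g^{N-1}\},\qquad \ell=\log N .
$$
Every nontrivial multiplicative subgroup has this form.

This paper concerns the large values of exponential sums over $\Gamma$ when
$N$ is far smaller than any power of $p$, for instance
$N=\exp(\sqrt{\log p})$. Our estimate gives the size of the higher additive
energies of $\Gamma$ on a doubly logarithmic scale. It also shows that small
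sets expand under addition of $\Gamma$.

We write $e_p(z)=e^{2\pi iz/p}$, and
$\widehat\nu(x)=\sum_\xi\nu(\xi)e_p(\xi x)$ for a measure $\nu$ on $\F_p$.
The symbol $\E$ denotes an average, and $hS=\{hx:x\in S\}$.

\section{Statement of the results}

Our main result is the following large values estimate.

\begin{theorem}\label{thm:large}
Let $0<\eps<1$, let $R$ be sufficiently large in terms of $\eps$, and assume
that
$$
\log p\ge R^{1+\eps},\qquad N\ge R^5 .
$$
Then for any complex numbers $|w_n|\le1$ there are at most $pe^{-R}$ elements
$\xi\in\F_p$ with
$$
\Bigl|\sum_{n=0}^{N-1}w_ne_p(\xi g^n)\Bigr|\ge N^{1-R^{-\eps}} .
$$
\end{theorem}

The conclusion is false for $R>\log p$, so the range of $R$ is optimal apart
from $\eps$. Parseval's identity gives only the bound $pN^{-1+o(1)}$.

For $w_n=1$ and $N>p^{\delta}$, Bourgain, Glibichuk and Konyagin~\cite{BGK}
obtained a power saving for every $\xi\ne0$. Bourgain~\cite{B} proved
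cancellation for subgroups of order at least $p^{C/\log\log p}$. Below this
range, large values are usually estimated through the number $T_k$ of
solutions of
$$
x_1+\ldots+x_k=x_{k+1}+\ldots+x_{2k},\qquad x_1,\ldots,x_{2k}\in\Gamma .
$$
Bounding $T_k$ is a basic problem of the subject, see~\cite{KS}. Write
$T_k=N^{2k}e^{-\Delta_k}$. Trivially
$$
\log N\le\Delta_k\le\min\{k\log N,\ \log p\},
$$
and one expects the upper bound to be close to the truth. Heath-Brown and
Konyagin~\cite{HBK} estimated $T_2$ for subgroups by Stepanov's method. For
growing $k$, the sum-product argument of Shkredov~\cite{Sh1} gives a lower
bound for $\Delta_k$ of order $\log k\log N$. Arguments with dissociated sets,
as in~\cite{Sh2}, give at most $k\log\log p$. Theorem~\ref{thm:large}
recovers nearly the full product $k\log N$.

\begin{theorem}\label{thm:energy}
For any $\eps>0$, uniformly in $1\le k\le N^{1/10}$,
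$$
\Delta_k\gg_\eps\bigl(\min\{k\log N,\ \log p\}\bigr)^{1-\eps}.
$$
\end{theorem}

For example, if $k$ and $\log N$ are both of order $(\log p)^{1/2}$, then
$\Delta_k=(\log p)^{1-o(1)}$. The bounds quoted above give
$(\log p)^{1/2+o(1)}$.

Theorem~\ref{thm:energy} is about growing $k$, and says nothing new when $k$
is fixed. It also falls short of a bound for every individual sum. By
H\"older's inequality, $\Delta_k>0.51\log p$ with $k=o(\sqrt{\log p})$ would
give cancellation over a subgroup for all $\xi\neq0$. We miss this by a factor
$(\log p)^{\eps}$.

Our last statement is an expansion property. The set in it may be much larger
than any power of $N$.

\begin{theorem}\label{thm:exp}
Under the assumptions of Theorem~\ref{thm:large}, every set $S\subset\F_p$
with $|S|\le e^{R/2}$ satisfies
$$
\bigl|\{(x,y)\in S^2:\ x-y\in\Gamma\}\bigr|\le2|S|N^{1-R^{-\eps}} .
$$
\end{theorem}

\section{Lemmas}

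Elements $\lambda_1,\ldots,\lambda_r\in\F_p$ are \emph{dissociated} if their
$2^r$ subset sums are distinct. For $P\subset\F_p$, let $d(P)$ be the least
$r$ such that $P\subset\{\sum_{i\le r}n_i\lambda_i: n_i=0,\pm1\}$ for some
$\lambda_i\in\F_p$. Then $d(P+Q)\le d(P)+d(Q)$, and $d(P)$ is at most the size
of a maximal dissociated subset of $P$.

The first two lemmas are the Balog--Szemer\'edi--Gowers theorem and Rudin's
inequality, see~\cite[Chapters 2 and 4]{TV}.

\begin{lemma}\label{lem:bsg}
If $y_1-y_2=y_3-y_4$ has at least $|Y|^3/K$ solutions in $Y$, then some
$S\subset Y$ has $|S|\gg K^{-O(1)}|Y|$ and $|S+S|\ll K^{O(1)}|S|$.
\end{lemma}

\begin{lemma}\label{lem:rudin}
If $\lambda_1,\ldots,\lambda_r$ are dissociated and $|w_i|\le1$, then
$$
\Bigl(\E_{\xi\in\F_p}\Bigl|\sum_{i\le r}w_ie_p(\xi\lambda_i)\Bigr|^{2k}
\Bigr)^{1/2k}\ll\sqrt{kr}\qquad(k\ge1).
$$
\end{lemma}

The next lemma lifts congruences to equations between algebraic numbers. The
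argument goes back to Konyagin~\cite{K}; see also~\cite{BV}.

\begin{lemma}\label{lem:lift}
Let $r$ be a large integer with $r^{3r}<p$, and let $h\in\F_p^*$ have order
greater than $2r^2$. Then $1,h^q,\ldots,h^{q(r-1)}$ are dissociated for some
positive integer $q\le r^2$.
\end{lemma}

\begin{proof}
Otherwise, for each $q\le r^2$ there is a nonzero polynomial $P_q$ of degree
less than $r$, with coefficients $0,\pm1$, such that $P_q(h^q)=0$ in $\F_p$.
Take a monic irreducible factor of $P_1$ in $\Z[x]$ which vanishes at $h$
modulo $p$, and let $\alpha\ne0$ be one of its complex roots.

We show by induction that $P_q(\alpha^q)=0$ for all powers of two $q\le r^2$.
If this holds for $q$, then the Mahler measure satisfies $M(\alpha^q)\le r$,
and so $M(\alpha^{2q})\le r^2$. The resultant of $P_{2q}$ and the minimal
polynomial of $\alpha^{2q}$ is therefore at most $r^{3r}<p$ in absolute value.
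These polynomials have the common root $h^{2q}$ modulo $p$, so the resultant
is zero, as required.

Taking $q>r^2/2$ we get $\log M(\alpha)\le2r^{-1}\log r$. By Dobrowolski's
theorem~\cite{D}, a nonzero algebraic integer of degree less than $r$ has
$\log M\gg(\log r)^{-3}$ unless it is a root of unity. Thus $\alpha$ is a root
of unity of degree less than $r$. Its order, and hence that of $h$, is at most
$2r^2$, a contradiction.
\end{proof}

The following pigeonhole argument is of the kind used by Croot, Ruzsa and
Schoen~\cite{CRS}.

\begin{lemma}\label{lem:pop}
Let $N$ be large, $\theta\ge3$ and $0<\kappa<1$. Let $J$ be a set of at least
$e^{-\theta}N$ integers in $(-N,N)$. Let $\cC$ be a list of $t$ integers in
$[0,\sqrt N]$, where $(\theta+2)t\le\ell/4$. Then there is an integer
$1\le d\le\sqrt N$ such that
$$
|J\cap(J+cd)|\ge e^{-3\theta/\kappa}N
$$
for all but at most $\kappa t$ members $c$ of $\cC$.
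\end{lemma}

\begin{proof}
Put $T=\lfloor\sqrt N\rfloor$. The $T|J|^t$ vectors $(j_c-cy)_{c\in\cC}$, with
$j_c\in J$ and $1\le y\le T$, take at most $(3N)^t$ values. So at least
$T^2|J|^{2t}(3N)^{-t}$ ordered pairs of them coincide. The pairs with the same
$y$ number $T|J|^t$, which is at most half of this. Hence for some
$1\le d<T$,
$$
\prod_{c\in\cC}|J\cap(J+cd)|\ge(e^{-2\theta}N/6)^t .
$$
The nonnegative numbers $\log(2N/|J\cap(J+cd)|)$ then have mean at most
$3\theta$, and Markov's inequality applies.
\end{proof}

For a function $\psi$ on $\F_p$ put
$$
\Sp_\psi(u)=\{x:\ |\psi(x)|\ge e^{-u}\},\qquad F_\psi(u)=\log|\Sp_\psi(u)| .
$$

\begin{lemma}\label{lem:gram}
Let $v$ and $v_x$ $(x\in\F_p)$ be unit vectors with
$\langle v_x,v_y\rangle=\psi(x-y)$. Let $u\ge1$, and assume that
$|\langle v_y,v\rangle|\ge e^{-u}$ for all $y\in Y$. Then
$y-y'\in\Sp_\psi(3u)$ for at least $e^{-3u}|Y|^2$ pairs $y,y'\in Y$.
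\end{lemma}

\begin{proof}
For suitable $|c_y|=1$ we have $\|\E_yc_yv_y\|\ge e^{-u}$. Hence
$\E_{y,y'}|\psi(y-y')|\ge e^{-2u}\ge2e^{-3u}$.
\end{proof}

We denote entropy, mutual information and Kullback--Leibler divergence by
$\En$, $\In$ and $\Dv$. For independent random variables in an abelian group,
\begin{equation}\label{eq:sub}
\En(A)\le\En(A+B),\quad \En(A+B+C)+\En(B)\le\En(A+B)+\En(B+C).
\end{equation}
Without independence, the usual proofs give these inequalities with an error
of at most $\En(A)+\En(B)+\En(C)-\En(A,B,C)$. For independent $V,Y$ and any
distribution $\mu$,
\begin{equation}\label{eq:div}
\En(V+Y)-\En(V)\le\sum_y\P(Y=y)\,\Dv(V+y\,\|\,\mu),
\end{equation}
with equality when $\mu$ is the law of $V+Y$.

The next lemma adapts Raghavan's minimization argument~\cite{R} to sums of
dilates. Like that argument, it rests on the fibring inequality of Gowers,
Green, Manners and Tao~\cite{GGMT}.

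\begin{lemma}\label{lem:dim}
Let $B\ge2$ be a power of two, $w$ a positive integer, $L=B^w$ and
$0<\kappa\le1/(48w)$. Let $\cC$ be the list of the $wB$ numbers $aB^i$ with
$0\le a<B$, $0\le i<w$. Suppose that $h\in\F_p^*$, $S\subset\F_p$,
$H=\log|S|\ge10^5$ and
$$
\E_{c\in\cC}\log|S+h^cS|\le(1+\kappa)H .
$$
Then there is $S'\subset S$ with $|S'|\ge|S|^{1/5}$ such that every
dissociated subset of $\bigcup_{0\le j<L}h^j(S'-S')$ has at most
$40(LH)^{48w\kappa}H$ elements.
\end{lemma}

\begin{proof}
In this proof a variable comes with finitely valued side information, and its
entropy is taken conditionally on that information. A sum of independent
variables carries the side information of all its summands. With $Z'$ an
independent copy of $Z$, put
$$
D_c(Z)=\En(Z+h^cZ')-\En(Z)\ge0,\qquad
\Phi(Z)=\E_{c\in\cC}D_c(Z)-2\kappa\En(Z).
$$
Let $n$ be a power of two in $[(LH)^3,2(LH)^3)$. Among all $S$-valued
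variables choose $X$ with $\Phi(X)$ within $\kappa/(Ln)$ of the infimum. The
uniform distribution on $S$ has $\Phi\le-\kappa H$. Therefore
$\Phi(X)\le-\kappa(H-1)$ and $\En(X)\ge(H-1)/2$.

Let $Z$ be independent of $X$, let $u\in\F_p^*$ and $W=Z+uX$. By the chain
rule,
$$
\En(Z+h^cZ')+\En(X+h^cX')\ge\En(W+h^cW')+\En(X+h^cX'\mid W,W')
$$
and $\En(Z)+\En(X)=\En(W)+\En(X\mid W)$. Thus
$\Phi(W)+\Phi(X\mid W)\le\Phi(Z)+\Phi(X)$. The variable $(X\mid W)$ is
$S$-valued, so $\Phi(W)\le\Phi(Z)+\kappa/(Ln)$. It follows that $\Phi(Z)<0$
whenever $Z$ is a sum of at most $Ln$ independent nonzero dilates of $X$.

For such $Z$ we have $\sum_{c\in\cC}D_c(Z)\le2\kappa wB\,\En(Z)$.
By~\eqref{eq:sub}, $D_{c-c'}\le D_c+D_{c'}$. Averaging over $c'=a'B^i$ with
$0\le a'<B/2$, we obtain
$$
D_{aB^i}(Z)\le8w\kappa\,\En(Z)\qquad(0\le a\le B/2,\ 0\le i<w).
$$
Starting from $X$, replace $Z$ by $Z+h^cZ'$ for $c=1,2,4,\ldots,L/2$, and then
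$\log_2n$ times for $c=0$. The result is a sum $V$ of $n$ independent copies
of each $h^jX$, $0\le j<L$, and
$$
\En(V)\le(1+8w\kappa)^{\log_2(Ln)}H\le2(LH)^{48w\kappa}H .
$$
By~\eqref{eq:sub}, successive copies of $h^jX$ add nonincreasing amounts of
entropy. So a new copy $X'$ satisfies
$$
\sum_{j<L}\bigl(\En(V+h^jX')-\En(V)\bigr)\le L\En(V)/n\le10^{-4}.
$$
By Markov's inequality we can fix the side information of $V$ and $X'$ so that
the last sum is at most $10^{-3}$, $\En(V)\le20(LH)^{48w\kappa}H$ and
$\En(X')\ge H/4$. Let
$$
S'=\Bigl\{x\in S:\ \sum_{j<L}\Dv(V+h^jx\,\|\,V+h^jX')\le1/10\Bigr\}.
$$
The equality case of~\eqref{eq:div} gives $\P(X'\in S')\ge0.99$. Hence
$H/4\le\log2+\log|S'|+H/100$, and $|S'|\ge|S|^{1/5}$.

Finally, let $h^{j_i}(x_i-x_i')$, $1\le i\le m$, be dissociated, with
$x_i,x_i'\in S'$ and $0\le j_i<L$. Take independent $Y_i$ uniform on
$\{h^{j_i}x_i,h^{j_i}x_i'\}$. By~\eqref{eq:sub} and~\eqref{eq:div},
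$$
m\log2\le\En(V+Y_1+\ldots+Y_m)\le\En(V)+m/10 ,
$$
so that $m\le2\En(V)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}

We shall enlarge a set of large values until it violates Parseval's identity.
If adding the set to itself does not enlarge it quickly, then its own large
spectrum contains a set of small doubling (Proposition~\ref{prop:B}). Such a
set cannot have large intersections with many dilates of a set of comparable
dimension (Proposition~\ref{prop:G}). This lets us enlarge the set by adding a
suitable dilate of another set of large values.

\subsection{Sets of small doubling in a large spectrum}

\begin{proposition}\label{prop:B}
For any $a,\kappa\in(0,1)$ there is $c=c(a,\kappa)\in(0,1)$ with the following
property. Let $\sigma$ be a probability measure on $\F_p$,
$\varphi=\widehat\sigma$, and suppose that
$$
1\le u\le cF_\varphi(u),\qquad F_\varphi(nu)\le n^{1-a}F_\varphi(u)
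\quad\text{for all integers }1\le n\le1/c .
$$
Then there is a set $S$ such that
$$
\log|S|\ge cF_\varphi(u),\qquad|S+S|\le|S|^{1+\kappa},\qquad
\min_{x\in S}|\varphi(x)|\ge|S|^{-\kappa}.
$$
\end{proposition}

The proof studies the ratio $\En(X+X')/\En(X)$ under sums and fibres. Cohen
and Zakharov~\cite{CZ} did this in $\F_2^n$, where the last step uses
characteristic two. Step~3 below takes the place of that step.

\begin{proof}
Suppose that there is a sequence of counterexamples with $c\to0$. All limits
refer to this sequence. Put $Y=\Sp_\varphi(u)$, $F=\log|Y|$ and
$m=\lfloor c^{-1/2}\rfloor$. Then $F\to\infty$ and $mu=o(F)$.

\smallskip
{\it Step 1. A nearly independent sequence.}
For suitable $|c_y|=1$ the function $f(\xi)=\E_{y\in Y}c_ye_p(\xi y)$ has
$\int f\,d\sigma\ge e^{-u}$, so $\int|f|^{2m}d\sigma\ge e^{-2mu}$. Take
independent uniform $y_i,y_i'\in Y$ and put $Z_i=y_i-y_i'$. Expanding the
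integral, we see that the event
\begin{equation}\label{eq:event}
Z_1+\ldots+Z_m\in\Sp_\varphi(3mu)
\end{equation}
has probability at least $e^{-3mu}$. From now on we condition on it.

The $Z_i$ are exchangeable, and the $2m$ variables $y_i,y_i'$ have joint
entropy at least $2mF-3mu$. Hence functions $A_1,A_2,\ldots$ of disjoint
groups of these variables satisfy
\begin{equation}\label{eq:near}
\sum_i\En(A_i)-\En(A_1,A_2,\ldots)\le3mu=o(F).
\end{equation}
In particular, $E_n=\En(Z_1+\ldots+Z_n)$ satisfies
$(1-o(1))F\le E_n\ll m^{1-a}F$ for $1\le n\le m$. Since
$(1-a/2)(1-a/3)>1-a$, there is a power of two $n_0\le m^{1-a/2}$ with
$$
E_{2n_0}\le\lambda_0E_{n_0},\qquad\lambda_0=2^{1-a/3}<2 .
$$
Let $W_1,W_2,\ldots$ be the sums of the $Z_i$ over disjoint groups of $n_0$
indices. Their number tends to infinity. After passing to a subsequence, the
entropy of every fixed finite list of integer linear forms in the $W_i$,
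divided by $E_{n_0}$, has a limit.

\smallskip
{\it Step 2. A nearly extremal pattern.}
A \emph{pattern} $(X\mid U)$ consists of the sum $X$ of the $W_i$ over a fixed
finite set of indices, and a finite list $U$ of further such sums. Its
\emph{size} is $\lim\En(X\mid U)/E_{n_0}$. Copies of a pattern are always
taken on disjoint sets of indices. Let $\lambda$ be the infimum of
\begin{equation}\label{eq:ratio}
\lim\frac{\En(X+X'\mid U,U')}{\En(X\mid U)}
\end{equation}
over patterns of positive size, where $(X'\mid U')$ is a copy of $(X\mid U)$.
The pattern $W_1$ shows that $\lambda\le\lambda_0$.

Fix an integer $n$, large in terms of $a$ and $\kappa$. Fix a pattern of
positive size for which~\eqref{eq:ratio} is at most $\lambda+n^{-2}$, and take
copies $X_i,X_i'$ for $1\le i\le n+1$. We write $\hh$ and $\ii$ for the limits
of entropy and mutual information, conditioned on the lists $U$ of all the
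copies and divided by $\En(X\mid U)$. By~\eqref{eq:near}, the copies may be
treated as independent in computing these limits.

Put
$$
S_i=X_1+\ldots+X_i,\quad S_i'=X_1'+\ldots+X_i',\quad b_i=\hh(S_i),\quad
G=S_n+S_n',
$$
and let $\bV=(X_i+X_i')_{i\le n}$. Then $b_n\ge b_1=1$, and
\begin{equation}\label{eq:chain}
n\lambda+1/n\ge\hh(\bV)=b_{2n}+\hh(\bV\mid S_n,S_n')+\ii(\bV;S_n'\mid G).
\end{equation}
With the lists $U$ adjoined, $S_n$ and $(X_i\mid S_i)$ are patterns. Hence
$b_{2n}\ge\lambda b_n$, and the chain rule, taken in decreasing order of $i$,
gives
\begin{align*}
\hh(\bV\mid S_n,S_n')&\ge\sum_{i=2}^n\hh(X_i+X_i'\mid S_i,S_i')\\
&\ge\lambda\sum_{i=2}^n(1+b_{i-1}-b_i)=\lambda(n-b_n).
\end{align*}
Comparing with~\eqref{eq:chain}, we get $b_{2n}\le\lambda b_n+1/n$ and
\begin{equation}\label{eq:two}
\ii(\bV;S_n'\mid G)\le1/n,\qquad \hh(S_n'\mid G)=2b_n-b_{2n}\gg_ab_n .
\end{equation}

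\smallskip
{\it Step 3. A variable which absorbs $S_n'$.}
Put $T=\sum_{j\le n}j(X_j+X_j')$ and
$$
q_i=\hh\Bigl(\sum_{j\le i}(X_j+X_j'),\ \sum_{j\le i}j(X_j+X_j')\Bigr),
\qquad q_0=0 .
$$
Writing the coefficients $j$ in binary, we see that $(G,T)$ is determined by
$O(\log n)$ subsums of $G$. Therefore $q_n\ll b_n\log n$. The entropy $q_i$
does not change if all coefficients $j$ are increased by one.
So~\eqref{eq:sub}, applied in $\F_p^2$, gives $q_{i+1}+q_{i-1}\le2q_i$, whence
$q_{n+1}-q_n\le q_n/n$.

Add the vector $(X_{n+1}+X_{n+1}',\,(n+1)X_{n+1}+X_{n+1}')$ to $(G,T+S_n')$.
In the second coordinate each coefficient $1,\ldots,n+1$ now occurs exactly
twice. Hence $\hh(G,T+S_n')\le q_{n+1}$, and
$$
\ii(T+S_n';S_n'\mid G)\le q_{n+1}-q_n+\ii(T;S_n'\mid G)\le(q_n+1)/n .
$$

Write $A=S_n'$, and let $A'$ be the sum of the $Z_i$ not occurring in $A$. Put
$\pi(x)=\P(x+A'\in\Sp_\varphi(3mu))$. By~\eqref{eq:event}
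and~\eqref{eq:near},
$$
\E\log(1/\pi(A))\le\In(A;A')\le3mu .
$$
Take independent samples $z_1,z_2,\ldots$ of $A'$, and let $\iota(x)$ be the
least $j$ with $x+z_j\in\Sp_\varphi(3mu)$. Its mean is $1/\pi(x)$. So we can
fix the samples with $\E\log\iota(A)\le3mu$, and then
$\En(\iota(A))\le6mu+1=o(F)$.

Let $\Omega$ consist of $G$, $\iota(A)$ and all the lists $U$. We have shown
that, far enough along the sequence, $H'=\En(A\mid\Omega)$ satisfies
$H'\ge c_1F$ with a fixed $c_1>0$, and
\begin{equation}\label{eq:absorb}
\En(T\mid\Omega)\le KH',\qquad
\In(T;A\mid\Omega)+\In(T+A;A\mid\Omega)\le\eta H',
\end{equation}
where $1\le K\ll_a\log n$ and $\eta=K/n$.

\smallskip
{\it Step 4. Passing to sets.}
For a value $o$ of $\Omega$, let $\mu_1,\mu_2$ be the conditional laws of $T$
and $T+A$. For a value $(o,y)$ of $(\Omega,A)$, let $\nu$ be the conditional
law of $T$, and put
\begin{gather*}
\alpha=-\log\P(A=y\mid\Omega=o),\qquad\beta=-\sum_x\nu(x)\log\mu_1(x),\\
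\gamma=\Dv(\nu\,\|\,\mu_1)+\Dv(\nu+y\,\|\,\mu_2).
\end{gather*}
By~\eqref{eq:absorb}, the mean of $\alpha-\beta/(4K)-\gamma/(4\eta)$ is at
least $H'/2$. Call $(o,y)$ good if $\alpha\ge H'/4$, $\beta\le4K\alpha$ and
$\gamma\le4\eta\alpha$. Then the good pairs contribute at least
$H'/4\to\infty$ to the mean of $\alpha$. Since $\sum_s(s+1)e^{-s/2}$
converges, there are $o$, an integer $s\ge H'/4-1$ and a set $Y'$ with
$|Y'|\ge e^{s/2}$, such that every $y\in Y'$ gives a good pair with
$s\le\alpha<s+1$. We fix this $o$.

For $y\in Y'$ we have $\beta\le5Ks$ and $\gamma\le5\eta s$. The set
$V=\{x:\mu_1(x)\ge e^{-10Ks}\}$ has at most $e^{10Ks}$ elements, and
$\nu(V)\ge1/2$. The positive parts of $\log(\nu(x)/\mu_1(x))$ and
$\log(\nu(x)/\mu_2(x+y))$ have total $\nu$-mean at most $\gamma+2$. So their
sum is at most $4\gamma+8$ on a set of $\nu$-measure at least $3/4$. Thus
$$
\sum_{x\in V}\sqrt{\mu_1(x)\mu_2(x+y)}\ge\tfrac14e^{-2\gamma-4}
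\ge e^{-11\eta s}\qquad(y\in Y').
$$
Since $\iota$ is constant on $Y'$, there is also $z$ with
$|\varphi(y+z)|\ge e^{-3mu}\ge e^{-\eta s}$ for all $y\in Y'$.

Let $f_1$ be $1_V\sqrt{\mu_1}$, rescaled to have norm one. In
$L^2(\sigma)\otimes\ell^2(\F_p)$ consider the unit vectors
$$
v_x(\xi,t)=e_p(\xi x)f_1(t-x),\qquad v(\xi,t)=e_p(-\xi z)\sqrt{\mu_2(t)} .
$$
We have $\langle v_x,v_y\rangle=\psi(x-y)$, where $|\psi|\le|\varphi|$ and
$\psi$ is supported on $V-V$. Moreover,
$|\langle v_y,v\rangle|\ge e^{-12\eta s}$ on $Y'$. Put $u_i=3^i\cdot36\eta s$.
By Lemma~\ref{lem:gram}, $|\Sp_\psi(u_0)|\ge e^{-u_0}|Y'|$, so
$$
s/3\le F_\psi(u_i)\le20Ks\qquad(i\ge0).
$$
With $I=\lfloor\log_3\sqrt n\rfloor$, there is therefore $i<I$ such that
$$
F_\psi(3u_i)\le(60K)^{1/I}F_\psi(u_i),\qquad u_i\le108Kn^{-1/2}F_\psi(u_i).
$$
Apply Lemma~\ref{lem:gram} to $Y''=\Sp_\psi(u_i)$ and the vector $v_0$. By the
Cauchy--Schwarz inequality, the equation $y_1-y_2=y_3-y_4$ has at least
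$$
e^{-6u_i}|Y''|^4/|\Sp_\psi(3u_i)|\ge|Y''|^{3-\delta_n}
$$
solutions in $Y''$. Here $\delta_n$ depends only on $a$ and $n$, and tends to
zero as $n\to\infty$. If $n$ was chosen large enough, Lemma~\ref{lem:bsg}
gives $S\subset Y''$ with $\log|S|\ge s/4$, $|S+S|\le|S|^{1+\kappa}$ and
$u_i\le\kappa\log|S|$. On $S$ we have $|\varphi|\ge|\psi|\ge|S|^{-\kappa}$.
Finally, $s/4\ge cF$ far enough along the sequence. This is a contradiction.
\end{proof}

\subsection{Dilates of sets of small dimension}

\begin{proposition}\label{prop:G}
For any $0<\eps<1$ there is $\delta\in(0,1)$ such that the following holds for
large $R$. Let $\log p\ge R^{1+\eps}$ and $\ell\ge R^\eps$. Let
$P,Q\subset\F_p$, and assume that
$$
d(P),\,d(Q)\le r_0\le R^{1+\delta},\qquad
\omega\ge\max\{R^{-\delta}r_0,\ R^{\eps/2}\}.
$$
Then fewer than $N\exp(-\ell R^{-\eps/2})$ integers $|j|<N$ satisfy
$|Q\cap g^jP|\ge e^\omega$.
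\end{proposition}

The extremal argument in the proof is in the spirit of Hamidoune's
isoperimetric method~\cite{Ha}.

\begin{proof}
Assume the contrary, and put $\theta_0=\ell R^{-\eps/2}$. Let $B$ be a power
of two in $[R^{\eps/8},2R^{\eps/8})$, and let $w=\lceil40/\eps\rceil$. Define
$L$ and $\cC$ as in Lemma~\ref{lem:dim}, so that $R^5\le L\le R^6$. We take
$\kappa$ small in terms of $\eps$, then $b$ small in terms of $\kappa$, and
then $\delta$ small in terms of $b$. Implied constants may depend on these
parameters.

A \emph{chain} $\bU=(U_i)_{i\ge0}$ is a sequence of symmetric subsets of
$\F_p$ containing $0$, with $U_i+U_i\subset U_{i+1}$. Termwise sums,
intersections and dilates of chains are chains. Put
$$
m(\bU)=\sum_{i\ge0}(1+b)^{-i}\log|U_i| .
$$
Counting the representations of an element of $U_i+V_i$ gives
\begin{align*}
|U_i||V_i|&\le|U_i+V_i|\,|U_{i+1}\cap V_{i+1}|,\\
|U_i+V_i|\,|U_i\cap V_i|&\le|U_{i+1}||V_{i+1}| .
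\end{align*}
Hence
\begin{equation}\label{eq:mod}
\frac{m(\bU)+m(\bV)}{1+b}\le m(\bU+\bV)+m(\bU\cap\bV)
\le(1+b)\bigl(m(\bU)+m(\bV)\bigr).
\end{equation}
Allowing coefficients $|n_j|\le2^i$ in the definition of $d(P)$, we get a
chain $\bP$ with $P\subset P_0$ and $\log|P_i|\le2r_0(i+1)$. Define $\bQ$ in
the same way. Then $m(\bP),m(\bQ)\ll r_0$.

Consider all triples $(\bU,\theta,\eta)$, with $\theta\ge\theta_0$ and
$\eta>0$, such that $\log|U_i|\le2r_0(i+1)\theta/\theta_0$ for all $i$ and
the set
$$
J=\{|j|<N:\ m(\bU\cap g^j\bP)\ge\eta\}
$$
has at least $e^{-\theta}N$ elements. The \emph{value} of such a triple is
$\eta\,m(\bU)^{-1/2}(\theta_0/\theta)^b$. Since
$\eta\le\min\{m(\bU),m(\bP)\}$, the value is at most $m(\bU)^{1/2}$, and also
at most $m(\bP)^{1/2}(\theta_0/\theta)^b$. By assumption,
$(\bQ,\theta_0,\omega)$ is such a triple, with value $\gg\omega r_0^{-1/2}$.
Fix a triple whose value is within a factor $1+b$ of the supremum. Then
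\begin{equation}\label{eq:range}
\theta/\theta_0\ll R^{\delta/b},\qquad m(\bU)\gg\omega^2/r_0\ge R^{\eps/4}.
\end{equation}

As $(\theta+2)wB=o(\ell)$, Lemma~\ref{lem:pop} applies to $J$ and $\cC$ and
gives an integer $d$. Put $h=g^d$. Its order is at least $\sqrt N$.

Let $c\in\cC$ satisfy $|J\cap(J+cd)|\ge e^{-3\theta/\kappa}N$, and write
$\bU'=h^c\bU$. For $j\in J\cap(J+cd)$, both $\bU\cap g^j\bP$ and
$\bU'\cap g^j\bP$ have $m\ge\eta$. By~\eqref{eq:mod},
$$
m\bigl((\bU+\bU')\cap g^j\bP\bigr)+m\bigl(\bU\cap\bU'\cap g^j\bP\bigr)
\ge(2-2b)\eta .
$$
So there is a multiple $x\in[0,2]$ of $b$ such that, for a proportion at least
$b/3$ of these $j$, the first term is at least $x\eta$ and the second is at
least $(2-3b-x)\eta$. The triples
$$
(\bU+\bU',\,4\theta/\kappa,\,x\eta),\qquad
(\bU\cap\bU',\,4\theta/\kappa,\,(2-3b-x)\eta)
$$
therefore belong to our family whenever their last entry is positive. Put
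$y=m(\bU+\bU')/m(\bU)$ and $y'=m(\bU\cap\bU')/m(\bU)$. Comparing values, and
using~\eqref{eq:mod} again, we get
$$
2-3b\le(1+b)(4/\kappa)^b\bigl(\sqrt y+\sqrt{y'}\bigr),\qquad y+y'\le2+2b .
$$
For $b$ small in terms of $\kappa$, these inequalities force $y\le1+\kappa$.
For the remaining $c$ we have $y\le2$ trivially. Thus
$$
\E_{c\in\cC}\,m(\bU+h^c\bU)\le(1+2\kappa)m(\bU).
$$

The indices with $i>10b^{-1}\log R$, and those with $\log|U_i|<10^5$,
contribute $O(1)$ to $m(\bU)$. In view of~\eqref{eq:range}, one of the other
sets $S=U_i$ satisfies
$$
\E_{c\in\cC}\log|S+h^cS|\le(1+3\kappa)\log|S|,\qquad
10^5\le\log|S|\ll R^{1+\delta+\delta/b}\log R .
$$
Apply Lemma~\ref{lem:dim} with $3\kappa$ in place of $\kappa$, and divide by a
nonzero element of $S'-S'$. By our choice of $\kappa$ and $\delta$, every
dissociated subset of $\{h^j:0\le j<L\}$ has fewer than $R^{1+\eps/2}$
elements. This contradicts Lemma~\ref{lem:lift} with
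$r=\lceil R^{1+\eps/2}\rceil$, since $r^3\le L$ and $r^{3r}<p$.
\end{proof}

\subsection{Completion of the proof}

Suppose first that $\ell\le R^\eps$, so that $N^{1-R^{-\eps}}\ge N/e$. Apply
Lemma~\ref{lem:lift} to $g$ with $r=\lceil R^{1+\eps/2}\rceil$. All but at
most $r^3\le N/10$ of the exponents $0\le n<N$ split into progressions of
length $r$ and difference $q$. Put $k=\lceil R\rceil$. By
Lemma~\ref{lem:rudin}, the sum over these exponents has $L^{2k}$-norm
$\ll N\sqrt{k/r}=o(N)$. It therefore exceeds $N/4$ in absolute value for at
most $pe^{-R}$ values of $\xi$, as required.

From now on $\ell>R^\eps$. Call a nonempty set $\Sigma\subset\F_p$
\emph{$\theta$-admissible} if there are $|w_n|\le1$ with
$$
\operatorname{Re}\,\E_{0\le n<N}\,w_ne_p(\xi g^n)\ge e^{-\theta}\qquad
\text{for all }\xi\in\Sigma .
$$
Let $\rho(\theta)$ be the minimum of $\log(p/|\Sigma|)$ over these sets. This
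function is nonnegative and nonincreasing, and Parseval's identity gives
$\rho(\theta)\ge\ell-2\theta$. Every probability measure $\nu$ on a
$\theta$-admissible set satisfies
\begin{equation}\label{eq:adm}
\E_n|\widehat\nu(g^n)|\ge e^{-\theta}.
\end{equation}
Conversely, any probability measure satisfying~\eqref{eq:adm} gives mass at
least $e^{-\theta-1}$ to some $(\theta+1)$-admissible set. By the
Cauchy--Schwarz inequality, \eqref{eq:adm} thus implies
\begin{equation}\label{eq:conv}
\rho(\theta+1)\le\log\sum_x|\widehat\nu(x)|^2+2\theta+2 .
\end{equation}

Assume that the theorem fails, and put $\theta_0=\ell R^{-3\eps/4}$. Sorting
the large values into quadrants, we get $\rho(\theta_0)\le R+2$.

\smallskip
{\it Choice of parameters.}
Let $\delta$ be given by Proposition~\ref{prop:G}. Put
$$
A=\lceil10/\eps\rceil,\qquad a=1/(4A),\qquad\kappa=\delta/5000,
$$
and let $c=c(a,\kappa)$ be given by Proposition~\ref{prop:B}. Fix an integer
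$\tau\ge9/c^2$, and put $t=3\tau$ and $\gamma=t^{-A}/3$. Finally fix an
integer $k$ with $t^kc\gamma>2000$. All these numbers depend only on $\eps$.

Consider the points $\theta_0t^i$ with $0\le i\le\eps\log R/(5\log t)$. They
are all $o(\ell R^{-\eps/2})$, so $\rho\ge\ell/2$ at each of them. Along these
points $\log\rho$ decreases by at most $\log R$ in total. It decreases by more
than $A\log t$ in one step at most $\eps\log R/(10\log t)$ times. It decreases
by more than $\frac\delta3\log R$ over $k$ consecutive steps at most
$3k/\delta$ times. Hence there are two of these points, $\theta_1$ and
$\theta_2=t^k\theta_1$, such that $\rho_1=\rho(\theta_1)$ and
$\rho_2=\rho(\theta_2)$ satisfy
\begin{equation}\label{eq:scales}
\rho(t\theta_2)\ge3\gamma\rho_2,\qquad\rho_1\le R^{\delta/3}\rho_2 .
\end{equation}
Note that $\theta_1\to\infty$ and $\theta_2=o(\rho_2)$. We shall prove that
\begin{equation}\label{eq:gain}
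\rho(\theta+2\theta_1)\le\rho(\theta)-c\gamma\rho_2/1000\qquad
(\theta_2\le\theta\le2\theta_2).
\end{equation}
Starting from $\theta_2$, this can be applied at least $t^k/2$ times. That
makes $\rho$ negative, which is the desired contradiction.

\smallskip
{\it A set of small dimension in the spectrum.}
Fix $\theta\in[\theta_2,2\theta_2]$. Let $\sigma$ be the uniform measure on a
largest $\theta$-admissible set, and write $\varphi=\widehat\sigma$ and
$F=F_\varphi$. We have
\begin{equation}\label{eq:pars}
\sum_x|\varphi(x)|^2=e^{\rho(\theta)}\le e^{\rho_2},\qquad F(u)\le\rho_2+2u .
\end{equation}
The $\tau$-fold convolution of $\sigma$ satisfies~\eqref{eq:adm} with
$\tau\theta$ in place of $\theta$. By~\eqref{eq:conv} and~\eqref{eq:scales},
$$
\sum_x|\varphi(x)|^{2\tau}\ge e^{2\gamma\rho_2}.
$$
If $F(u)<\tau u$ for all $u\ge\gamma\rho_2/\tau$, then splitting into level
sets bounds this sum by $e^{\gamma\rho_2}+O(1)$. So there is
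$u_0\ge\gamma\rho_2/\tau$ with $F(u_0)\ge\tau u_0$. By~\eqref{eq:pars},
$u_0\le\rho_2$.

Choose $u\in[u_0,\rho_2]$ maximizing $F(u)u^{a-1}$. Then
$F(u)\ge\gamma\rho_2$ and
$$
F(u)/u\ge\tau(u_0/u)^a\ge\tau\,t^{-(A+1)a}\ge\sqrt\tau\ge3/c .
$$
Since $F(u)\le3\rho_2$, we have $u\le c\rho_2$. The maximality of $u$ now
gives $F(nu)\le n^{1-a}F(u)$ for $1\le n\le1/c$. Let $S$ be the set provided
by Proposition~\ref{prop:B}. By~\eqref{eq:pars}, $\log|S|\le2\rho_2$. Apply
Lemma~\ref{lem:dim} with $h=w=1$ and $B=2$. We obtain $X\subset S$ such that,
with $H=\log|X|$ and $v=H/100$,
\begin{equation}\label{eq:X}
\frac{c\gamma\rho_2}{5}\le H\le2\rho_2,\qquad d(X-X)\le R^{\delta/3}H,\qquad
\min_{x\in X}|\varphi(x)|\ge e^{-v/10}.
\end{equation}

For suitable $|c_x|=1$ the function $f(\xi)=\E_{x\in X}c_xe_p(\xi x)$ has
$\int|f|^2d\sigma\ge e^{-v/5}$. Let $\sigma'$ be the probability measure
proportional to $|f|^2\sigma$. It satisfies~\eqref{eq:adm}, and
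\begin{equation}\label{eq:smooth}
|\widehat{\sigma'}(z)|^2\le e^{2v/5}\,\E_{x,x'\in X}|\varphi(z+x-x')|^2 .
\end{equation}

\smallskip
{\it Choice of a dilate.}
We claim that there are a probability measure $\mu$ and an integer $j$ such
that
\begin{align}
\E_n\bigl|\widehat{\sigma'}(g^n)\,\widehat\mu(g^{n+j})\bigr|
&\ge e^{-\theta-\theta_1-2},\label{eq:i}\\
\max_y\E_{x\in X}\bigl|\widehat\mu(g^j(y+x))\bigr|^2&\le e^{-v}.\label{eq:ii}
\end{align}
Granting this, let $\nu$ be the probability measure with
$\widehat\nu(z)=\widehat{\sigma'}(z)\widehat\mu(g^jz)$.
By~\eqref{eq:pars}, \eqref{eq:smooth} and~\eqref{eq:ii},
$$
\sum_z|\widehat\nu(z)|^2\le e^{\rho(\theta)-3v/5}.
$$
Then~\eqref{eq:conv} and~\eqref{eq:i} give
$\rho(\theta+\theta_1+3)\le\rho(\theta)-v/2$, which implies~\eqref{eq:gain}.

Suppose that the claim is false. Let $\Xi_0$ be a largest
$\theta_1$-admissible set, and put $m=\lfloor3\rho_1/H\rfloor+1$. For
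$1\le i\le m$ we construct sets $\Xi_i\subset\Xi_{i-1}$ and $X_i\subset X$, an
integer $j_i$, and a function
$$
f_i(\xi)=\E_{x\in X_i}c_{i,x}e_p(\xi g^{j_i}x),\qquad|c_{i,x}|=1 .
$$
They will satisfy
$$
|X_i|\ge e^{2H/5},\qquad|\Xi_i|\ge e^{-v}|\Xi_{i-1}|,\qquad
|f_i|\ge e^{-v}\ \text{ on }\Xi_i ,
$$
and the sums $g^{j_1}x_1+\ldots+g^{j_i}x_i$, with $x_l\in X_l$, will be
distinct.

Assume this done up to $i-1$, and let $\mu$ be the uniform measure on
$\Xi_{i-1}$. This set is $\theta_1$-admissible. So the left side
of~\eqref{eq:i}, summed over $|j|<N$, is at least $Ne^{-\theta-\theta_1}$.
Each term is at most one, hence~\eqref{eq:i} holds for at least
$\frac12Ne^{-\theta-\theta_1}$ values of $j$. This number exceeds
$N\exp(-\ell R^{-\eps/2})$.

By~\eqref{eq:scales} and~\eqref{eq:X}, Proposition~\ref{prop:G} applies with
$$
P=X-X,\qquad Q=\sum_{l<i}g^{j_l}(X-X),\qquad r_0=3R^{\delta/3}\rho_1,\qquad
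\omega=H/2,
$$
where $Q=\{0\}$ if $i=1$. So some $j=j_i$ satisfies both~\eqref{eq:i} and
$|Q\cap g^jP|<e^{H/2}$.

For this $j$ the bound~\eqref{eq:ii} must fail. Thus, for some $y$, at least
$\frac12e^{-v}|X|$ elements $x\in X$ have
$|\widehat\mu(g^j(y+x))|^2\ge\frac12e^{-v}$. From these we greedily select a
set $X_i$ such that $g^j(x-x')\notin Q$ for distinct $x,x'\in X_i$, and
$$
|X_i|\ge\tfrac12e^{H-v-H/2}\ge e^{2H/5}.
$$
This keeps the sums distinct. For suitable $c_{i,x}$ we have
$\int|f_i|\,d\mu\ge(\frac12e^{-v})^{1/2}\ge2e^{-v}$. So we may take
$\Xi_i=\{\xi\in\Xi_{i-1}:|f_i(\xi)|\ge e^{-v}\}$, and the construction is
complete.

By orthogonality,
$$
e^{-\rho_1-3mv}\le\E_{\xi\in\F_p}|f_1(\xi)\cdots f_m(\xi)|^2
=\prod_{i\le m}|X_i|^{-1}\le e^{-2mH/5}.
$$
This gives $0.37mH\le\rho_1$, contrary to the choice of $m$. The claim, and
with it Theorem~\ref{thm:large}, follows. \qed

\section{Proof of Theorems~\ref{thm:energy} and~\ref{thm:exp}}

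For Theorem~\ref{thm:energy}, we may assume that $\eps<1$. Put
$M=\min\{k\ell,\log p\}$ and $R=M^{1-\eps}$. Since $\Delta_k\ge\log2$, we may
also assume that $M$, and hence $N$, is large. Then $R^{1+\eps}\le M$ and
$R^5\le N$. By orthogonality and Theorem~\ref{thm:large},
$$
e^{-\Delta_k}=\E_{\xi\in\F_p}\bigl|\E_{x\in\Gamma}e_p(\xi x)\bigr|^{2k}
\le e^{-R}+\exp(-2k\ell R^{-\eps})\le2e^{-R}.
$$

For Theorem~\ref{thm:exp}, the trivial bound $|S|^2\le|S|N^{1/2}$ suffices
when $\ell>R$. Let $\ell\le R$. By Theorem~\ref{thm:large} and Parseval's
identity, the number of pairs is at most
$$
\E_{\xi\in\F_p}\Bigl|\sum_{x\in S}e_p(\xi x)\Bigr|^2
\Bigl|\sum_{x\in\Gamma}e_p(\xi x)\Bigr|
\le|S|N^{1-R^{-\eps}}+e^{-R}N|S|^2 .
$$
Since $e^{-R}|S|\le e^{-R/2}\le N^{-R^{-\eps}}$, the result follows. \qed

\end{document}
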